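\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\begin{document}
\onecolumn
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title{Einstein's equations from vertically launched dust balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{With the Schwarzschild metric obtained without spherical symmetry,
and a counterexample}
\institute{}

\abstract{Kassner has shown that a relativistic form of Newton's law, according
to which a small ball of free test particles does not begin to change its volume
in vacuum, selects the Schwarzschild solution from a family of spherically
symmetric metrics with $g_{tt}g_{rr}=-1$. Here, both restrictions are removed. It
is proved that a real-analytic static metric with a Newtonian far field satisfies
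\emph{all} of Einstein's vacuum equations, if the law holds along the flights of
two balls launched from each point of the far zone, one dropped from rest and one
thrown vertically. No assumption is made about the source. If it consists of
non-degenerate black holes, the metric is Schwarzschild's. Following the flights
is essential: non-spherical black holes are constructed in which the law holds at
the moment of every vertical launch. Finally, for a smooth metric with a
connected horizon, the tests at launch are shown to imply the Schwarzschild
solution once they are supplemented by two horizontal tests at a single point of
the horizon.}
\maketitle

\section{Introduction}
\label{sec:intro}

A derivation of the Schwarzschild metric that avoids the field equations may serve
several purposes. It can make the metric available early in a course. It can show
how much of general relativity is already present in Newton's law. And it can
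tell us which experiments would suffice, in principle, to establish the theory.
For the last two purposes, it matters how much is put in by hand, and the largest
input is usually spherical symmetry.

Some postulate beyond the equivalence principle, special relativity and the
Newtonian limit (NL) is unavoidable \cite{gruber88}. A natural one is the dust
ball law in vacuum (DBV) of Baez and Bunn \cite{baez05}. The volume $V$ of a small
ball of freely falling particles, initially at rest with respect to each other,
obeys
\begin{align}
  \left.\frac{\ddot V}{V}\right|_{\tau=0}=0\>, \label{eq:dbv}
\end{align}
where $\tau$ is the proper time of the center particle. If this is required for
\emph{all} velocities of the ball, it is equivalent to the vacuum field equations.
The interesting question is how far one gets with few velocities.

Kassner \cite{kassner17} applied DBV to balls released from rest and to balls on
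circular orbits in a static spherically symmetric metric.\footnote{By themselves,
these two tests leave a parameter besides the mass. The Janis-Newman-Winicour
metrics \cite{jnw68} have a Newtonian far field and a Ricci tensor proportional to
$\D r\otimes\D r$. By eq.~\eqref{eq:ricuu} below, they pass every test made at zero
radial velocity.} In Ref.~\cite{kassner19}, he identified DBV as a generalization
of Newton's law and showed that, given $g_{tt}g_{rr}=-1$, release from rest leaves
only the Schwarzschild member of a family of metrics proposed by Shuler
\cite{shuler18}. P\"ossel \cite{poessel20} simplified the calculation with the help
of infalling coordinates, in a form of the metric that again implies
$g_{tt}g_{rr}=-1$. Recent derivations from other postulates
\cite{alencar26,vanputten26} also start from a symmetric ansatz.

Spherical symmetry is a conclusion rather than a premise in the black hole
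uniqueness theorems \cite{israel67,robinson77,bunting87}, but these presuppose the
field equations. There are versions that need less. Given suitable asymptotics, it
is enough that the lapse be harmonic and the spatial scalar curvature non-negative
(a result due to Cederbaum, see Ref.~\cite{raulot20}), or that the lapse be harmonic
and the spatial part of the Ricci tensor non-negative \cite{amo20}. Both
hypotheses constrain \emph{horizontally} moving balls at every point, and both
results depend on a special inner boundary.

The purpose of this paper is to show that vertical launches are sufficient. Within
the class of analytic static metrics with a Newtonian far field, DBV along the
flights of dropped and vertically thrown balls yields the complete vacuum
equations, whatever the shape of the source. To my knowledge, this has not been
shown before. In a generic field, such flights are deflected enough to probe all
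components of the Ricci tensor. The difficulty is that in special fields they are
not, and we may not assume the field to be generic. It will turn out that a field
hiding part of its Ricci tensor from the flights must have a rotational symmetry,
after which the Bianchi identity and the NL remove the hidden part. The proof uses
differential geometry, so it is not meant as a classroom shortcut.

The paper is organized as follows. Section~\ref{sec:static} expresses DBV in terms
of the geometry of the equipotentials. The main result is derived in
sect.~\ref{sec:flights}. In sect.~\ref{sec:launch}, the law is imposed at the moment
of launch only. This is shown to be insufficient, and the missing condition is
identified for black holes. Section~\ref{sec:conclusions} gives conclusions.

\section{The dust ball law in a static field}
\label{sec:static}

\subsection{What does a dust ball measure?}

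Set $G=c=1$ and consider
\begin{align}
  \D s^2=-N^2\D t^2+h\>,
\end{align}
where $h$ is a Riemannian metric and $N>0$ a function on a connected
three-manifold $M$. Scalar products, $\nabla$ and $\Delta$ refer to $h$. By the NL,
I mean that $M$ contains the exterior of a Euclidean ball, on which
\begin{align}
  h_{ij}=\delta_{ij}+O_2(r^{-q})\>,\quad q>\tfrac12\>,\qquad
  N=1-\frac mr+o_2(r^{-1})\>,\quad m>0\>. \label{eq:NL}
\end{align}
The subscript 2 indicates that the first two derivatives decay correspondingly
faster.

A freely falling particle has a four-velocity $u$ with spatial part $p$ and time
component $u_0=(1+p\cdot p)^{1/2}$ in the static orthonormal frame. Its equation of
motion is
\begin{align}
  \nabla_\tau p=-u_0^2\,\nabla N/N\>. \label{eq:motion}
\end{align}
For a ball around this particle, geodesic deviation gives \cite{baez05}
\begin{align}
  -\left.\frac{\ddot V}{V}\right|_{\tau=0}=\Ric(u,u)=u_0^2\,\frac{\Delta N}{N}+Q(p,p)\>,
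  \qquad Q=\Ric_h-\frac{\nabla^2N}{N}\>. \label{eq:ricuu}
\end{align}
To say that DBV holds \emph{along a flight} means that \eqref{eq:ricuu} vanishes at
each instant, i.e., for a comoving ball freshly prepared at that instant.

Einstein's vacuum equations read $\Delta N=0$, $Q=0$. The first is just DBV for
balls at rest, and we assume it from now on. Then $S=\operatorname{tr}Q$ is the
scalar curvature of $h$, and the contracted Bianchi identity takes the form
\begin{align}
  \dv(NQ)=\tfrac12N\,\D S\>. \label{eq:bianchi}
\end{align}

\subsection{Equipotentials and field lines}
\label{sec:equipot}

Where $W=\abs{\nabla N}$ is nonzero, the vertical direction is $n=\nabla N/W$, and
$\alpha=W/N$ is the weight of a unit mass. The equipotentials $N=\text{const}$ have
induced metric $\sigma$, Gauss curvature $K$ and second fundamental form $A$, with
trace $H$ and traceless part $\mathring A$. The curvature vector of the field
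lines, $a=\nabla_nn$, is the horizontal part of $\nabla\ln W$. From
$\Delta N=\dv(Wn)=0$, we have $H=-n(\ln W)$.

Because of \eqref{eq:NL}, the distant equipotentials are spheres. They foliate a
\emph{far zone} $\Omega\simeq S^2\times(N_0,1)$, in which
\begin{align}
  W=\frac{m+o(1)}{r^2}\>,\qquad A=\frac{\sigma+o(1)}{r}\>,\qquad
  K=\frac{1+o(1)}{r^2}\>,\qquad Q=o(1)\>. \label{eq:far}
\end{align}
We take $N_0$ so close to 1 that $W$, $A$ and $K$ are positive throughout $\Omega$.

At the moment of a vertical throw, DBV says that $Q(n,n)=0$. The standard identity
$\Ric_h(n,n)=\dv a-n(H)-\abs{A}^2$, together with
$\dv a=\Delta_\sigma\ln W-\abs{a}^2$ and $\nabla^2N(n,n)=-HW$, gives
\begin{align}
  Q(n,n)&=\Delta_\sigma\ln W-\abs{a}^2-\lvert\mathring A\rvert^2
          -n(H)-\tfrac12H^2+\alpha H \label{eq:Qnn}\\
        &=\Delta_\sigma\ln W-\abs{a}^2-\lvert\mathring A\rvert^2
          +8N^2W^{3/2}\,\partial_\zeta^2\sqrt W\>. \label{eq:Qnn2}
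\end{align}
Here, $\zeta=1-N^2$, and $\partial_\zeta$ is taken along the field lines. The second
line follows from $n=W\partial_N$ and $H=-\partial_NW$. It is essentially one of
Israel's equations \cite{israel67}.

The case of straight field lines can be settled at once. \emph{If $Q(n,n)=0$ and
$a=0$ in a region that is foliated by spherical equipotentials out to infinity, the
metric is Schwarzschild's in that region.} Indeed, $W$ then depends on $N$ only, so
by \eqref{eq:Qnn2}, $\lvert\mathring A\rvert$ is constant on each equipotential. It
must vanish somewhere, because otherwise the positive eigendirection of
$\mathring A$ would be a line field on a sphere. Hence $\mathring A=0$, and
$\sqrt W$ is linear in $\zeta$. The NL fixes $W=\zeta^2/4m$. Redefining
$r=2m/\zeta$, we have $n=N\partial_r$ and $H=2N/r$, so
$\partial_r\sigma=2\sigma/r$ and
\begin{align}
  N^2=1-\frac{2m}{r}\>,\qquad h=\frac{\D r^2}{N^2}+r^2\sigma_1\>,
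\end{align}
with $\sigma_1$ independent of $r$. The curvature of $\sigma_1$ is $r^2K$, which tends
to 1 by \eqref{eq:far}. So $\sigma_1$ is the metric of the unit sphere.

\section{From vertical launches to the field equations}
\label{sec:flights}

The main claim of this paper is the following.

\medskip\noindent
\textbf{(A)} \emph{Let $h$ and $N$ be real-analytic on $M$ and satisfy the NL. Fix a
speed $0<v<1$. From each point of the far zone, let one ball be dropped from rest
and another be thrown vertically upward with speed $v$. If DBV holds along an
initial piece, however short, of each of these flights, then Einstein's vacuum
equations hold on all of $M$.}
\medskip

Static vacuum metrics are analytic in suitable coordinates \cite{mzh70}, as are all
members of Shuler's family. So the hypothesis of analyticity excludes neither the
expected solutions nor the competitors considered in Ref.~\cite{kassner19}.

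The moments of launch give $\Delta N=0$ and $Q(n,n)=0$ in $\Omega$. By analyticity,
$\Delta N=0$ on $M$, DBV holds along the entire flights, and it suffices to show that
$Q$ vanishes on some open set. Suppose it does not. Then $Q\ne0$ on a dense subset
of $\Omega$. By sect.~\ref{sec:equipot}, the open set $U\subset\Omega$ where $a\ne0$ is
not empty. On $U$, we introduce the orthonormal frame
\begin{align}
  n\>,\qquad \nu=a/\abs{a}\>,\qquad e=n\times\nu\>,
\end{align}
and call $\Pi$ the vertical plane spanned by $n$ and $\nu$. A contradiction will be
reached in three steps.

\subsection{What do the flights reveal?}

Write $p=k\,n+P$ with $P$ horizontal. The force in \eqref{eq:motion} is vertical and
$\nabla_pn=k\,a+A(P)$, hence
\begin{align}
  \nabla_\tau P=-k^2a-k\,A(P)-(P\cdot\nabla_pn)\,n\>,\qquad P(0)=0\>. \label{eq:P}
\end{align}
Fix $x\in U$. For either kind of launch, the map from the launch point to the
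position at time $\tau$ is the identity at $\tau=0$. So for small $\tau$, there is
exactly one nearby launch point whose ball is at $x$ at time $\tau$, and its velocity
at $x$ is analytic in $\tau$. We write this velocity as $p=k(n+\delta)$, with $\delta$
horizontal. Integrating \eqref{eq:P} to leading order, with $k_0=v/\sqrt{1-v^2}$, we
find
\begin{align}
  \text{throw:}\quad k&=k_0+O(\tau)\>, & \delta&=-k_0\,\tau\,a+O(\tau^2)\>,
  \label{eq:throw}\\
  \text{drop:}\quad k&=-\alpha\tau+O(\tau^2)\>, &
  \delta&=\tfrac13\alpha\,\tau^2a+O(\tau^3)\>, \label{eq:drop}
\end{align}
where $a$ and $\alpha$ are evaluated at $x$.

Along each flight, $Q(p,p)=0$. Differentiation with respect to $\tau$ gives
$C(p)=2\alpha u_0^2\,Q(n,p)$, where $C(p)=(\nabla_pQ)(p,p)$ is a cubic form. Since
$Q(n,n)=0$, these two relations become
\begin{align}
  2Q(n,\delta)+Q(\delta,\delta)&=0\>, \label{eq:conic}\\
  C(n+\delta)&=-\alpha u_0^2\,Q(\delta,\delta)/k^2\>. \label{eq:cubic}
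\end{align}
Let $C_1(\delta)$ be the part of $C(n+\delta)$ that is linear in $\delta$. For the
throw, the first order of \eqref{eq:conic} yields $Q(n,a)=0$. Moreover, the
right-hand side of \eqref{eq:cubic} is $O(\tau^2)$, so $C(n)=0$ and $C_1(a)=0$. For
the drop, the left-hand side of \eqref{eq:cubic} is then $O(\tau^3)$, whereas the
right-hand side is $-\frac19\alpha\tau^2Q(a,a)+O(\tau^3)$. Therefore $Q(a,a)=0$. We
have shown that $Q$ vanishes on $\Pi$, i.e.,
\begin{align}
  Q=S\,e\otimes e+e\otimes b+b\otimes e\>,\qquad b=b_n\,n+b_\nu\,\nu\>. \label{eq:Qform}
\end{align}

Now let $Q\ne0$ at $x$. For the throw, the product
$Q(p,p)=(e\cdot p)(S\,e\cdot p+2\,b\cdot p)$ is zero, so one of its two analytic
factors vanishes identically in $\tau$. If it is the second, \eqref{eq:throw} gives
$b\cdot n=b\cdot a=0$. Then $b=0$ and $S\ne0$, and the first factor vanishes as
well. Hence $e\cdot p=0$ in any case, and the same is true at all points near $x$.

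We may therefore differentiate $e\cdot p=0$ along the flight. The force being
orthogonal to $e$, this gives $p\cdot\nabla_pe=0$. By \eqref{eq:throw}, $p$ takes
infinitely many directions in $\Pi$ as $\tau$ varies. Consequently,
\begin{align}
  Z\cdot\nabla_Ze=0\qquad\text{for all }Z\in\Pi\>. \label{eq:planar}
\end{align}
By continuity, this holds throughout $U$.

\subsection{A hidden rotational symmetry}

Set $A_1=A(\nu,\nu)$, $A_2=A(e,e)$, $\beta=A(\nu,e)$ and $j=e\cdot\nabla_e\nu$. With
\eqref{eq:planar}, the connection is
\begin{align}
\begin{aligned}
  \nabla_nn&=\abs{a}\nu\>, & \nabla_n\nu&=-\abs{a}n-\beta e\>, & \nabla_ne&=\beta\nu\>,\\
  \nabla_\nu n&=A_1\nu+\beta e\>, & \nabla_\nu\nu&=-A_1n\>, & \nabla_\nu e&=-\beta n\>,\\
  \nabla_en&=\beta\nu+A_2e\>, & \nabla_e\nu&=-\beta n+je\>, & \nabla_ee&=-A_2n-j\nu\>,
\end{aligned}\label{eq:table}
\end{align}
and the commutators are
\begin{align}
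  [e,n]=A_2e\>,\qquad [e,\nu]=je\>,\qquad [n,\nu]=-\abs{a}n-A_1\nu-2\beta e\>.
  \label{eq:comm}
\end{align}
Call a function $f$ \emph{basic}, if $e(f)=0$. By the first two commutators, $n(f)$
and $\nu(f)$ are then basic, too. As $N$ and $W$ are basic, so are $\alpha$,
$H=-n(\ln W)$ and $\abs{a}=\nu(\ln W)$. Applying the third commutator to $\ln W$, we
get $A_1=H-(n\abs{a}+\nu H)/\abs{a}$. Thus $A_1$ and $A_2=H-A_1$ are basic. Our aim is
to prove the same for $j$.

In \eqref{eq:Qnn}, we have $\Delta_\sigma\ln W=\nu\abs{a}+j\abs{a}$ and
$\lvert\mathring A\rvert^2=\frac12(A_1-A_2)^2+2\beta^2$. So $Q(n,n)=0$ implies that
$j\abs{a}-2\beta^2$ is basic. Next, the sectional curvature of $\Pi$ follows from
\eqref{eq:table} as $\nu\abs{a}-\abs{a}^2-n(A_1)-A_1^2-3\beta^2$. That of the
horizontal plane is $K-A_1A_2+\beta^2$, by the Gauss equation. Adding the two and
subtracting $\nabla^2N(\nu,\nu)/N=\alpha A_1$, we obtain
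\begin{align}
  0=Q(\nu,\nu)=K-2\beta^2+\nu\abs{a}-\abs{a}^2-n(A_1)-(H+\alpha)A_1\>.
\end{align}
So $K-2\beta^2$ is basic, and it follows that
\begin{align}
  K-j\abs{a}\quad\text{is basic.} \label{eq:basic}
\end{align}

At this point, we use that the equipotentials are closed surfaces. Let $\Sigma$ be
one that meets $U$, and let $\Gamma\subset U$ be a closed regular level curve of $W$ on
$\Sigma$, with arc length $\varphi$. It is tangent to $e$. From each point of
$\Gamma$, follow the geodesic of $\Sigma$ with initial direction $\nu$, for arc length
$s\in\mathbb R$. This defines an analytic map $\mathbb R\times\Gamma\to\Sigma$, under
which $\sigma$ pulls back to
\begin{align}
  \D s^2+J^2\D\varphi^2\>,\qquad J_{ss}=-KJ\>,\qquad J(0,\varphi)=1\>.
\end{align}
By \eqref{eq:table}, the integral curves of $\nu$ are geodesics of $\Sigma$. So for
small $s$, we have $\partial_s=\nu$ and $j=J_s/J$, and $\ell=\ln W$ depends on $s$ only,
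with $\ell'=\abs{a}$. By analyticity, $\ell$ is independent of $\varphi$ for all $s$.
Therefore,
\begin{align}
  J\,\Delta_\sigma\ln W=J\ell''+\ell'J_s \label{eq:lapl}
\end{align}
on the whole cylinder. The function $\lambda=K+\ell''-\Delta_\sigma\ln W$ is analytic
on the cylinder and equals $K-j\abs{a}$ for small $s$. By \eqref{eq:basic}, it also
depends on $s$ only. Combining its definition with \eqref{eq:lapl} and $J_{ss}=-KJ$,
we find
\begin{align}
  J_{ss}+\ell'(s)J_s+\lambda(s)J=0\>. \label{eq:ode}
\end{align}

Since $K$ is positive on the compact surface $\Sigma$, each $J(\cdot,\varphi)$ has a
first positive zero $s_*(\varphi)$. It is simple and depends continuously on
$\varphi$. Equation \eqref{eq:lapl} shows that $\ell'(s_*)=0$. But the zeros of the
analytic function $\ell'$ are isolated, so $s_*$ is constant.\footnote{Focal point
arguments of this kind are familiar from the theory of transnormal functions
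\cite{wang87}.} All the functions $J(\cdot,\varphi)$ thus solve the same regular
linear equation \eqref{eq:ode}, vanish at the same point, and equal 1 at $s=0$.
Hence they coincide, and $j=J_s(0)$ is constant along $\Gamma$.

A tubular neighborhood of $\Gamma$ in $U$ is foliated by closed curves of constant
$N$ and $W$. The argument applies to each of them, so $j$ is basic there. Let $2\pi X$
be the length of these curves. By \eqref{eq:comm}, the flows of $n$ and $\nu$ map the
curves to each other and stretch them at the rates $A_2$ and $j$, which are constant
along each curve. Hence
\begin{align}
  n(X)=A_2X\>,\qquad \nu(X)=jX\>,\qquad e(X)=0\>. \label{eq:X}
\end{align}
It follows that $\xi=Xe$ commutes with $n$, $\nu$ and $e$. Preserving an orthonormal
frame, it is a Killing field, and $\xi(N)=0$.

By a theorem of Nomizu \cite{nomizu60}, a Killing field on a connected open subset
of a simply connected analytic Riemannian manifold extends to the whole manifold. So
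$\xi$ extends analytically to $\Omega$, where it remains tangent to the
equipotentials. It cannot vanish on an entire equipotential, since a Killing field
that vanishes on a surface is zero. Each equipotential of $\Omega$ is therefore a
sphere of revolution, with $\xi$ vanishing just at its two poles. Away from the
poles, we extend our notation by $X=\abs{\xi}$, $e=\xi/X$ and $\nu=e\times n$. Identities
among these quantities that hold near $\Gamma$ persist by analyticity.

\subsection{Exclusion of the remaining fields}

The flights do not measure the components $S$ and $b$ in \eqref{eq:Qform}. To control
them, define
\begin{align}
  \rho=NX\>,\qquad \omega=NX^2\beta\>.
\end{align}
Evaluating the mixed Ricci components from \eqref{eq:table}, with
$\nabla^2N(e,n)=0$ and $\nabla^2N(e,\nu)=W\beta$, we obtain
\begin{align}
  b_n=\nu(\beta)+2j\beta=\frac{\nu(\omega)}{NX^2}\>,\qquad
  b_\nu=-n(\beta)-(2A_2+\alpha)\beta=-\frac{n(\omega)}{NX^2}\>. \label{eq:b}
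\end{align}
For $Z=n$ or $Z=\nu$, the vector $Q(Z,\cdot)=(b\cdot Z)\,e$ is horizontal and, by the
symmetry, divergence-free. Contracting \eqref{eq:bianchi} with $Z$ then gives
$\frac12Z(S)=-Q^{ik}\nabla_iZ_k$, that is,
\begin{align}
  \tfrac12\,n(S)=-A_2S-2\beta b_\nu\>,\qquad \tfrac12\,\nu(S)=-jS+2\beta b_n\>.
\end{align}
With \eqref{eq:X} and \eqref{eq:b}, these combine into
\begin{align}
  \D(SX^2)=\frac{2}{\rho^2}\,\D(\omega^2)\>. \label{eq:twist}
\end{align}
Taking the exterior derivative, we get $\D\rho\wedge\D(\omega^2)=0$ and hence also
$\D\rho\wedge\D(SX^2)=0$. So $\omega^2$ and $SX^2$ are constant on connected regular
level surfaces of $\rho$.

These surfaces reach infinity. Along a meridian of an equipotential,
$X_{ss}=-KX<0$. The points with $\nu(X)>0$ therefore form one punctured polar cap,
on which $\rho$ increases strictly from 0 to its maximum $\rho_{\max}(N)$. This maximum
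grows with $N$, because $n(X)=A_2X>0$. Thus, a circle $\rho=\rho_1$ in one cap continues
to a unique circle $\rho=\rho_1$ in the cap of every higher equipotential. These
circles form a connected regular level surface. Along it, \eqref{eq:far} implies
\begin{align}
  \omega=\frac{\rho_1^2\,\beta}{N}\to0\>,\qquad SX^2=\frac{\rho_1^2\,S}{N^2}\to0
  \qquad(N\to1)\>.
\end{align}
Hence $\omega=0$ and $S=0$ on the open set formed by the caps. By \eqref{eq:b}, $b=0$
there, and so $Q=0$. This is the desired contradiction, and (A) is proved.

\subsection{Consequences for the Schwarzschild metric}

Let us speak of a \emph{black hole exterior}, if $M$ is the interior of a manifold
that consists of the asymptotic region and a compact part, with a nonempty boundary,
the horizon, on which
\begin{align}
  N=0\>,\qquad W>0\>,\qquad \nabla^2N=0\>. \label{eq:horizon}
\end{align}
Both $h$ and $N$ are to be smooth up to the horizon. The last condition keeps $Q$
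finite.

For vacuum metrics, the decay \eqref{eq:NL} implies Schwarzschildian asymptotics
\cite{kennefick95}. The theorem of Bunting and Masood-ul-Alam \cite{bunting87} then
says that a vacuum black hole exterior is the Schwarzschild one, even if the horizon
is not assumed connected. Hence, \emph{a black hole exterior satisfying the
hypotheses of} (A) \emph{is the Schwarzschild exterior.} For general sources,
nothing stronger than (A) can be expected, since every vacuum field, with whatever
multipole moments, passes all dust ball tests.

If spherical symmetry is assumed, we need neither analyticity nor the throw, provided
balls are dropped from all points and followed during their fall. Conservation of the
flux of $\nabla N$ gives $W>0$. Every point is passed vertically by balls dropped from
above, so $Q(n,n)=0$. Since $a=0$, sect.~\ref{sec:equipot} yields the Schwarzschild
metric. This also accounts for the result of Ref.~\cite{kassner19}. Constancy of
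$g_{tt}g_{rr}$ is equivalent to $Q(n,n)+\Delta N/N=0$ \cite{jacobson07}, so assuming
it, along with DBV at rest, amounts to imposing DBV at the moment of every vertical
launch.

\section{Tests at the moment of launch}
\label{sec:launch}

The last observation suggests that one might dispense with the flights in general,
and require only
\begin{align}
  \Delta N=0\>,\qquad Q(n,n)=0\quad\text{wherever }W\ne0\>. \label{eq:launch}
\end{align}
This is DBV at the moment of launch, for all vertical velocities. We shall see that it
is not enough, but that for black holes very little is missing.

\subsection{A counterexample}

\noindent
\textbf{(B)} \emph{For every $m>0$ and every sufficiently small $\varepsilon>0$, there
is an analytic black hole exterior that satisfies the NL and \eqref{eq:launch}, has a
regular spherical horizon of area $16\pi m^2(1-\varepsilon)$, and is not a vacuum
solution.}
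\medskip

With $\zeta=2m/r$, $N^2=1-\zeta$ and $\eta=\sin^2\vartheta$, take
\begin{align}
  \D s^2=-N^2\D t^2+\frac{Y^2}{N^2}\,\D r^2
  +r^2Y\left[\D\vartheta^2+\sin^2\vartheta\,(\D\varphi+B\,\D r)^2\right], \label{eq:ansatz}
\end{align}
where $Y$ and $B$ depend on $r$ and $\vartheta$. Since
$\sqrt{\det h}\,h^{rr}\partial_rN=m\sin\vartheta$, we have $\Delta N=0$ for any $Y$ and
$B$. Furthermore, $W=m/(r^2Y)$ and
$\lvert\mathring A\rvert^2=N^2\eta B_\vartheta^2/(2Y^2)$. Equation \eqref{eq:Qnn2} becomes
\begin{align}
  r^2Y^2Q(n,n)&=\mathcal D[Y]-\Delta_0Y-\tfrac12r^2(1-\zeta)\,\eta\,B_\vartheta^2\>,
  \label{eq:Qex}\\
  \mathcal D[Y]&=-(1-\zeta)\left(\frac{2\zeta Y'+\zeta^2Y''}{Y}
  -\frac{3\zeta^2Y'^2}{2Y^2}\right),
\end{align}
where $\Delta_0$ is the Laplacian of the unit sphere and a prime means $\partial_\zeta$.
We can solve $Q(n,n)=0$ for $B$, if $\mathcal D[Y]-\Delta_0Y$ is non-negative and
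vanishes to the right order on the axis and the horizon. To achieve this, set
$Y=Y_0+Y_1\eta+Y_2\eta^2$, with
\begin{align}
  Y_0=1-\varepsilon\zeta^2\>,\qquad Y_1=\tfrac14\mathcal D[Y_0]\>,\qquad
  Y_2=\tfrac1{16}\left(6Y_1+\partial_\eta\mathcal D[Y_0+Y_1\eta]\big|_{\eta=0}\right).
\end{align}
As $\Delta_0\eta=4-6\eta$ and $\Delta_0\eta^2=16\eta-20\eta^2$, this choice cancels the
terms of order $\eta^0$ and $\eta^1$ in $\mathcal D[Y]-\Delta_0Y$ exactly.

To find the sign of the rest, let $\mathcal R$ stand for any product of
$\varepsilon^2\zeta^4(1-\zeta)$ with a function that is analytic for
$0\le\zeta,\eta\le1$ and small $\abs{\varepsilon}$. Whenever $Y-1$ is
$\varepsilon\zeta^2$ times such a function, we have
\begin{align}
  \mathcal D[Y]=-T(Y-1)+\mathcal R\>,\qquad Tf=(1-\zeta)(2\zeta f'+\zeta^2f'')\>.
\end{align}
The operator $T$ maps terms of type $\mathcal R$ to terms of the same type, and
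$T\zeta^i=i(i+1)\zeta^i(1-\zeta)$. This gives successively
\begin{align}
  Y_1&=\tfrac32\,\varepsilon\zeta^2(1-\zeta)+\mathcal R\>,\qquad
  Y_2=\tfrac1{16}(6-T)Y_1+\mathcal R=\tfrac98\,\varepsilon\zeta^3(1-\zeta)+\mathcal R\>,\\
  \mathcal D[Y]-\Delta_0Y&=\eta^2\left[(20-T)Y_2+\mathcal R\right]
  =\varepsilon\,\eta^2\zeta^3(1-\zeta)\,F(\zeta,\eta)\>.
\end{align}
Here, $F=\frac92(2+5\zeta)+O(\varepsilon)$ is analytic, and it is positive on the closed
unit square for small $\varepsilon$. Therefore, \eqref{eq:Qex} vanishes \emph{exactly}
for
\begin{align}
  B=\frac{\sqrt{2\varepsilon\zeta^3}}{r}\int_{\cos\vartheta}^1\sqrt{F(\zeta,1-y^2)}\;\D y\>.
\end{align}

Both $Y$ and $B$ are analytic in $r\ge2m$ and $\cos\vartheta$, so the axis is regular.
As $Y-1=O(r^{-2})$ and $B=O(r^{-5/2})$, with corresponding decay of the derivatives,
the NL holds. At $r=2m$, we have $Y=1-\varepsilon$ for all angles. With $N$ as the radial
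coordinate, $h$ is thus analytic across $N=0$ and symmetric under $N\to-N$, and $W$ is
constant on the horizon. This gives \eqref{eq:horizon}. After a rescaling of $t$ by
$1-\varepsilon$, the metric \eqref{eq:ansatz} extends through the horizon in the usual
Kruskal coordinates. The horizon area is $16\pi m^2(1-\varepsilon)$, so the metric is not
Schwarzschild's, and by the uniqueness theorem it is not a vacuum solution. This proves
(B). Note that its $g_{tt}$ has exactly the Schwarzschild form.

\subsection{One point of the horizon}

Given \eqref{eq:launch}, $S$ is the sum of $Q(e_1,e_1)$ and $Q(e_2,e_2)$ for any two
horizontal orthonormal vectors. By \eqref{eq:ricuu}, it vanishes where two balls thrown
along $e_1$ and $e_2$ obey DBV. On the horizon, this is to be understood as a limit.

\medskip\noindent
\textbf{(C)} \emph{Consider a smooth, not necessarily analytic, black hole exterior that
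satisfies the NL and \eqref{eq:launch} and has a connected horizon of area $\mathcal A$.
Either it is the Schwarzschild exterior, or}
\begin{align}
  S<2\left(K-\frac{4\pi}{\mathcal A}\right)\quad\text{\emph{at every point of the horizon.}}
  \label{eq:Sbound}
\end{align}
\emph{In particular, it is the Schwarzschild exterior, if two perpendicular horizontal
throws obey DBV at one point of the horizon where $K$ is minimal.}
\medskip

The last sentence follows from \eqref{eq:Sbound}, because the Gauss-Bonnet theorem gives
$\min K\le4\pi/\mathcal A$. To prove \eqref{eq:Sbound}, we use the function
$w=\sqrt W/\zeta$. It goes back to Israel and Robinson \cite{israel67,robinson77}, and
its powers underlie the monotonicity formulas of Refs.~\cite{am17,amo20}. Maximum
principle arguments for related functions are found in Ref.~\cite{borghini17}. What is
new here is how little of the field equations is needed.

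By the maximum principle, $0<N<1$ in $M$. By \eqref{eq:horizon}, $A=0$ on the horizon,
and $W$ has a constant value $\kappa$ there. The flux of $\nabla N$ gives
$\kappa\mathcal A=4\pi m$. Wherever $W>0$, we have $\nabla\ln W=a-Hn$, and \eqref{eq:Qnn}
yields
\begin{align}
  \Delta\ln W=\lvert\mathring A\rvert^2-\tfrac12H^2-\alpha H\>.
\end{align}
Put $\mu=4NW/\zeta$. Then $H=\mu-2n(\ln w)$ and
$\Delta(-2\ln\zeta)=\frac12\mu^2+\alpha\mu$. Substituting, we obtain
\begin{align}
  Lw:=\Delta w-(\mu+\alpha)\,n(w)=\frac w2\left(\lvert\mathring A\rvert^2
  +\tfrac12\abs{a}^2\right)\ge0\>,\qquad L\,\zeta^{-1}=0\>. \label{eq:L}
\end{align}
The function $w$ is continuous, equals $\sqrt\kappa$ on the horizon, and tends to
$1/\sqrt{4m}$ at infinity.

For small $\varepsilon>0$, the function $w-\varepsilon/\zeta$ tends to $-\infty$ at
infinity and has a positive maximum. At a maximum point, $W>0$, so \eqref{eq:L} applies
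nearby. By the strong maximum principle, an interior maximum would make the function
constant. Hence the maximum lies on the horizon. Letting $\varepsilon\to0$, we find
$w\le\sqrt\kappa$. At infinity, this says $4m\kappa\ge1$, or
\begin{align}
  4\kappa^2\ge4\pi/\mathcal A\>. \label{eq:kappa}
\end{align}

If $w=\sqrt\kappa$ at an interior point, $w$ is constant, again by the strong maximum
principle. Then $W$ is a positive function of $N$, all equipotentials are spheres, and
$a=0$. By sect.~\ref{sec:equipot}, the metric is Schwarzschild's.

Otherwise, $w<\sqrt\kappa$ in $M$. Choose a collar $0\le N\le N_1$ on which $W>0$. For small
$\varepsilon>0$, we have $w+\varepsilon(\zeta^{-1}-1)\le\sqrt\kappa$ on its boundary, hence
inside by \eqref{eq:L}. So $w\le\sqrt\kappa-\varepsilon N^2$ near the horizon. The quotient
$n(w)/N=w(\mu-H)/2N$ is smooth up to the horizon, and this bound makes it negative there.
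Since $\mu/N\to4\kappa$, we conclude that $\alpha H>4\kappa^2$ on the horizon. Finally, the
Gauss equation $S=2K+2\Ric_h(n,n)-H^2+\abs{A}^2$, with $\Ric_h(n,n)=-\alpha H$, gives
\begin{align}
  S=2(K-\alpha H)<2(K-4\kappa^2)
\end{align}
on the horizon. Together with \eqref{eq:kappa}, this proves (C).

\section{Conclusions}
\label{sec:conclusions}

The dust ball form of Newton's law does much more than select one member of a spherically
symmetric family. Imposed along the flights of dropped and vertically thrown balls, it
implies the full vacuum equations for every analytic static metric with a Newtonian far
field. Only launches in the weak-field region are needed, analyticity carrying the
conclusion inward. For black holes, spherical symmetry and $g_{tt}g_{rr}=-1$ then come out
as results.

The conditions used in Ref.~\cite{kassner19} correspond to tests at the moment of launch.
Without spherical symmetry, these are insufficient, as the metrics \eqref{eq:ansatz}
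demonstrate. For a smooth black hole with a connected horizon, two further tests at a
single point repair the deficit. Thus, Israel's conclusion follows from two scalar field
equations in the exterior and the sign of the scalar curvature at one point.

The derivation of (A) relies on staticity and analyticity, and I have not shown that the
throw is indispensable. It remains open whether, outside spherical symmetry, dropping
alone would do.

\begin{thebibliography}{99}
\bibitem{gruber88} R.~P. Gruber, R.~H. Price, S.~M. Matthews, W.~R. Cordwell, and
L.~F. Wagner, ``The impossibility of a simple derivation of the Schwarzschild metric,''
Am. J. Phys. \textbf{56}, 265 (1988)
\bibitem{baez05} J.~C. Baez and E.~F. Bunn, ``The meaning of Einstein's equation,''
Am. J. Phys. \textbf{73}, 644 (2005)
\bibitem{kassner17} K. Kassner, ``Dust ball physics and the Schwarzschild metric,''
Am. J. Phys. \textbf{85}, 619 (2017), arXiv:1610.04507
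\bibitem{jnw68} A.~I. Janis, E.~T. Newman, and J. Winicour, ``Reality of the
Schwarzschild singularity,'' Phys. Rev. Lett. \textbf{20}, 878 (1968)
\bibitem{kassner19} K. Kassner, ``Reduction of a family of metric gravities,''
arXiv:1904.11205 (2019)
\bibitem{shuler18} R. Shuler, ``A family of metric gravities,'' Eur. Phys. J. Plus
\textbf{133}, 158 (2018)
\bibitem{poessel20} M. P\"ossel, ``Deriving the Schwarzschild solution from a local
Newtonian limit,'' arXiv:2009.03738 (2020)
\bibitem{alencar26} G. Alencar, ``Deriving Schwarzschild and Kerr from the Einstein
equivalence principle,'' arXiv:2610.12708 (2026)
\bibitem{vanputten26} M.~H.~P.~M. van Putten, ``Schwarzschild solution from a
Raychaudhuri-Huygens relation,'' arXiv:2609.19171 (2026)
\bibitem{israel67} W. Israel, ``Event horizons in static vacuum space-times,''
Phys. Rev. \textbf{164}, 1776 (1967)
\bibitem{robinson77} D.~C. Robinson, ``A simple proof of the generalization of Israel's
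theorem,'' Gen. Rel. Grav. \textbf{8}, 695 (1977)
\bibitem{bunting87} G.~L. Bunting and A.~K.~M. Masood-ul-Alam, ``Nonexistence of multiple
black holes in asymptotically Euclidean static vacuum space-time,'' Gen. Rel. Grav.
\textbf{19}, 147 (1987)
\bibitem{raulot20} S. Raulot, ``A spinorial proof of the rigidity of the Riemannian
Schwarzschild manifold,'' arXiv:2009.09652 (2020)
\bibitem{amo20} V. Agostiniani, L. Mazzieri, and F. Oronzio, ``A geometric capacitary
inequality for sub-static manifolds with harmonic potentials,'' arXiv:2012.10164 (2020)
\bibitem{mzh70} H. M\"uller zum Hagen, ``On the analyticity of static vacuum solutions of
Einstein's equations,'' Proc. Camb. Phil. Soc. \textbf{67}, 415 (1970)
\bibitem{wang87} Q.-M. Wang, ``Isoparametric functions on Riemannian manifolds. I,''
Math. Ann. \textbf{277}, 639 (1987)
\bibitem{nomizu60} K. Nomizu, ``On local and global existence of Killing vector fields,''
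Ann. Math. \textbf{72}, 105 (1960)
\bibitem{kennefick95} D. Kennefick and N. \'O Murchadha, ``Weakly decaying asymptotically
flat static and stationary solutions to the Einstein equations,'' Class. Quant. Grav.
\textbf{12}, 149 (1995)
\bibitem{jacobson07} T. Jacobson, ``When is $g_{tt}g_{rr}=-1$?'' Class. Quant. Grav.
\textbf{24}, 5717 (2007)
\bibitem{am17} V. Agostiniani and L. Mazzieri, ``On the geometry of the level sets of
bounded static potentials,'' Commun. Math. Phys. \textbf{355}, 261 (2017)
\bibitem{borghini17} S. Borghini and L. Mazzieri, ``On the mass of static metrics with
positive cosmological constant -- I,'' arXiv:1710.10990 (2017)
\end{thebibliography}
\end{document}
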